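# SHIFT RADIX SYSTEMS WITH FINITENESS PROPERTY NEAR THE CRITICAL POINTS

Claude

*Autonomous unpublished manuscript*

Let $\mathcal D_2^{(0)}$ be the set of parameters $(x,y)$ of two-dimensional shift radix systems with finiteness property. Weitzer determined this set for $x\le 511/512$, apart from a quadrangle at $(1,2)$, and found at least 22 connected components and 3 holes.

In the present paper the characterization is carried up to the boundary. The quadrangle is settled, and the largest component is shown to contain asymptotically optimal parabolic regions at both critical points $(1,0)$ and $(1,1)$. Near $(1,0)$ the set is determined completely for $1-x\ge(\frac12+\delta)y^2$ by four infinite families of cutout polygons, two of which are new. The constant $\frac12$ is sharp: below it no finite number of families of this kind suffices.

## 0. Conventions

- Throughout, $\varepsilon:=1-x>0$.
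- A *cycle* of $(x,y)$ is a periodic integer sequence with $a_{n+1}=-\lfloor xa_{n-1}+ya_n\rfloor$. Its *height* is $\max|a_n|$.
- Sums without a range extend over a period, which is taken to be a multiple of 12.
- Implied constants may depend on quantities which have been declared fixed.

## 1. Introduction

Shift radix systems were introduced by Akiyama *et al.* [1] as a common generalization of $\beta$-expansions and canonical number systems (see the survey [4]). In dimension two they are the maps $\tau_{(x,y)}(a,b)=(b,-\lfloor xa+yb\rfloor)$ on $\mathbb Z^2$. The set $\mathcal D_2^{(0)}$ consists of the parameters for which every orbit reaches $\mathbf 0$. In the triangle $|y|<x+1$, $x<1$, this holds iff there is no nonzero cycle. The parameters having a given nonzero cycle $\pi$ form its *cutout polygon* $P(\pi)$.

Parts of $\mathcal D_2^{(0)}$ were described in [2] and, for $x\le 99/100$, by Surer [7]. The best result so far is due to Weitzer [8]. He characterized the set for $x\le511/512$ outside an open quadrangle at $(1,2)$, and deduced that it has at least 22 components and that the largest one has at least 3 holes. He also listed six infinite families $C_1(n),\dots,C_6(n)$ of cycles, among them two of Surer. Finally he suggested that finitely many classes of cutout polygons might suffice near $(1,0)$. Parameters with $x\ge1$ are studied in [5].

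The algorithms of [7,8] apply to compact subsets of the open triangle, so they cannot reach the critical points. Here they are replaced by an exact energy balance (Section 2). It shows that the largest component contains the regions
$$(|y|+\varepsilon)^2\le\varepsilon,\qquad (|y-1|+2\varepsilon)^2\le\varepsilon,\qquad \tfrac12\le x<1,\ 2x\le y<x+1$$
(Section 3). A finer analysis gives the exact shape of $\mathcal D_2^{(0)}$ near $(1,0)$ for $\varepsilon\ge(\frac12+\delta)y^2$ (Section 4). For $\varepsilon=(\frac12-\delta)y^2$ there are parameters which are cut out only by cycles of height much larger than $1/|y|$ (Section 5). Hence the regularity suggested in [8] fails for families like the known ones. Whether there are infinitely many components or holes is not decided here.

The polygonal level curves used in Sections 4 and 5, and the description of orbits along them by congruences, come from the work of Reeve-Black and Vivaldi [6] on the case $x=1$.

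## 2. Preliminary Results

**Definition 2.1.** *Let $u_j\in\mathbb Z$ and $g_j\in\mathbb Z+\frac12$ be periodic, and let $m_j:=(u_j+u_{j+1})/2$. The* work *of $(u,g)$ is $\sum g_j(m_j-m_{j-1})$. For $k\in\mathbb Z$ let $\Lambda_k:=\sum_{g_j>k}(m_j-m_{j-1})$.*

*A* run of level $k$ *is a pair $j<i$ with $g_j<k$, $\ g_{j+1},\dots,g_i>k$, and $g_{i+1}<k$. Its* loss *is $m_i-m_j$.*

**Lemma 2.2.**

*(i) The work equals $\sum_k\Lambda_k$, and $\Lambda_k$ is the total loss of the runs of level $k$. Passing to $(-u,-g)$ exchanges $\Lambda_k$ and $\Lambda_{-k}$.*

*(ii) Suppose that $g_j<0$ and $m_j>m_{j-1}$ imply $m_j\le0$, and that the same holds for $(-u,-g)$. Then $\Lambda_0\ge0$. The inequality is strict if $g_j>0$ and $m_{j-1}<0\le m_j$ for some $j$.*

**Proof.** (i) follows from $\sum(m_j-m_{j-1})=0$. For (ii) write $\Lambda_0=\sum\int_{m_{j-1}}^{m_j}(\mathbf 1_{g_j>0}-\mathbf 1_{t>0})\,dt$ and note that every term is nonnegative. □

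Now let $\lambda:=|y|$, $\varepsilon<1$ and $\gamma:=(\lambda+\varepsilon)^2/\varepsilon$. For a cycle put $X_j:=-(-1)^ja_{2j}$ and $Y_j:=\pm(-1)^ja_{2j+1}$, with the upper sign iff $y\ge0$. Then
$$X_{j+1}=X_j-R_j(\lambda Y_j+\varepsilon X_j),\qquad Y_{j+1}=Y_j+R'_j(\lambda X_{j+1}-\varepsilon Y_j),\tag{2.1}$$
where each of $R_j,R_j'$ alternates between floor and ceiling. We speak of $X$-steps and $Y$-steps, and mark the rounding by $f$ or $c$. The steps occur in the cyclic order
$$Y_c,X_f,Y_f,X_c\quad(y\ge0),\qquad\qquad Y_c,X_c,Y_f,X_f\quad(y<0).$$
Shifting $n$ by one replaces $(X,Y)$ by $\pm(Y,-X)$ and preserves this description. So it suffices to prove statements for $Y$.

Let $z_j:=\lambda Y_j+\varepsilon X_j$ and $F_j:=X_j-X_{j+1}$. Put $\alpha_j:=F_j+\frac12$ if $R_j$ is the floor, and $\alpha_j:=F_j-\frac12$ otherwise. We call $\alpha_j-\frac12$ the *index* of $Y$, and say that $Y$ is *above level $k$* iff $\alpha_j>k$. Define $\beta_j$ and the index of $X$ in the same way from $Y_{j+1}-Y_j$.

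Then $Y_{j+1}-Y_{j-1}=\beta_j+\beta_{j-1}$ and $X_{j+2}-X_j=-\alpha_j-\alpha_{j+1}$. Hence
$$\text{the works of }(Y_j,\alpha_j)\text{ and }(X_{j+1},\beta_j)\text{ add up to }0.\tag{2.2}$$

For a run of $Y$ let $\Delta:=Y_i-Y_j$, $w:=Y_{j+1}-Y_j$ and $w':=Y_i-Y_{i+1}$. Its loss is $\Delta-(w+w')/2$.

**Lemma 2.3.** *Every run of level $k\ge1$ satisfies $\Delta\ge1$ and $w+w'<2+\gamma\Delta$.*

**Proof.** Let $S:=X_j-X_i=F_j+\dots+F_{i-1}\ge F_j$ and $\zeta:=z_i-z_j\ge0$. Then
$$\lambda\Delta=\varepsilon S+\zeta.\tag{2.3}$$
If $S\le0$ then $F_j\le 0$ and $\zeta>-F_j\ge-S$, because $z_i\ge1$ and $z_j<F_j+1$. So $\Delta\ge1$ in all cases.

Since $F_i-F_j<\zeta+2$, we have $X_{j+1}-X_{i+1}<S+\zeta+2\le\lambda\Delta/\varepsilon+2$. Therefore
$$w+w'<2+\lambda(X_{j+1}-X_{i+1})+\varepsilon\Delta<2+\gamma\Delta.\qquad\square$$

A step $Y_j=-d$, $Y_{j+1}=d$ with $d\ge1$ and $\alpha_j<0$ shall be called a *reflection*.

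**Lemma 2.4.**

*(i) If $\alpha_j<0$ and $Y_j=-d<0$, then $Y_{j+1}-Y_j<1+\gamma d$.*

*(ii) Suppose that all such steps of $Y$ and $-Y$ have length at most $2d$, which holds if $\gamma\le2$. Then $\Lambda_0\ge0$. If $\Lambda_0=0$ and the cycle is nonzero, then $Y$ or $-Y$ has a reflection.*

**Proof.** (i) From $z_j\le0$ we get $X_{j+1}<X_j-z_j+1\le\lambda d/\varepsilon+1$. Insert this into (2.1).

(ii) By (2.1),
$$X_{j+1}\le0\ \Rightarrow\ Y_{j+1}\le\max(Y_j,0),\qquad\quad \alpha_j<0,\ Y_j\ge0\ \Rightarrow\ X_j\le X_{j+1}\le0.\tag{2.4}$$
Let $\alpha_j<0$. If $Y_j>0$, then (2.4) gives $Y_{j-1}\ge Y_j\ge Y_{j+1}$, so $m_j\le m_{j-1}$. If $Y_j\le0$, then $m_j\le0$. Thus Lemma 2.2(ii) applies.

Assume that $\Lambda_0=0$ and that there is no reflection. Whenever $m_{j-1}<0\le m_j$, we then have $\alpha_j<0$, $Y_j=Y_{j+1}=0$ and $X_{j+1}\le0$. As long as $Y=0$, $X$ stays nonpositive, so the next nonzero value of $m$ is negative. Hence $m$ does not take both signs, say $m\ge0$.

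Now $\alpha_j<0$ implies $Y_j\ge0$, and so $X_{j+1}\le0$. Such $j$ exist because $\sum\alpha_j=0$, and $X$ increases only at such $j$. Therefore $X\le0$ throughout. By (2.4), either $Y>0$ throughout or $Y\le0$ throughout. The first case contradicts $\sum\beta_j=0$. In the second case $Y\equiv0$, and $\sum\alpha_j=0$ forces $X\equiv0$. □

## 3. Three Regions with Finiteness Property

**Theorem 3.1.** *Let $0<x<1$. Then $(x,y)\in\mathcal D_2^{(0)}$ in each of the following cases:*

*(i) $(|y|+\varepsilon)^2\le\varepsilon$;*

*(ii) $(|y-1|+2\varepsilon)^2\le\varepsilon$;*

*(iii) $x\ge\frac12$ and $2x\le y<x+1$.*

**Proof.** Suppose that there is a nonzero cycle.

(i) Here $\gamma\le1$. By Lemma 2.3 every run of positive level has $w+w'\le\Delta+1\le2\Delta$. By Lemma 2.4(i) there is no reflection, so $\Lambda_0>0$. This contradicts (2.2).

(ii) It is known that $0\le x\le y<1$ implies finiteness ([2, Section 3], compare [3]). So let $\lambda:=y-1$ (in this part only) satisfy $\lambda\ge0$ or $\lambda<-\varepsilon$. Put $\sigma:=1$ or $\sigma:=-1$ accordingly, and $\ell:=|\lambda|$. Define
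$$z_n:=\lambda a_n-\varepsilon a_{n-1},\quad k_n:=\lfloor z_n\rfloor,\quad T_n:=a_{n-1}+k_n,\quad \rho_n:=\lambda a_n-\varepsilon T_n=z_n-\varepsilon k_n .$$
Then $a_{n+1}=-a_n-T_n$ and $a_{n+3}-a_n=k_{n+1}-k_{n+2}$, and
$$\begin{aligned}z_{n+1}&=-(\lambda+\varepsilon)a_n-\lambda T_n,\\ z_{n+2}&=(\lambda+\varepsilon)T_n+\varepsilon a_n-\lambda k_{n+1},\\ z_{n+3}&=\rho_n+(\lambda+\varepsilon)k_{n+1}-\lambda k_{n+2}.\end{aligned}\tag{3.1}$$
Adding these equations gives
$$\varphi_n:=-(xk_{n+1}+yk_{n+2}+k_{n+3})\in[0,3).\tag{3.2}$$
Apply Definition 2.1 to $(b_n,k_n+\frac12)$, where $b_n:=\sigma a_n$, on each residue class modulo 3. The three works add up to $\frac\sigma2\sum(k_n+\frac12)(k_{n+1}-k_{n+2}+k_{n-2}-k_{n-1})=0$.

*No loss is negative.* Consider a run of level $\ge0$, or a run of level $\ge1$ of the negated pair. Let $\nabla$ denote the value at the end of the run with the larger $k_n$ minus the value at the other end, and let $\Delta:=\nabla b_n$. The loss is $\Delta+\sigma(\nabla k_{n+1}-\nabla k_{n+2})/2$.

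From $\nabla z_n>\nabla k_n-1\ge0$ we get $\nabla T_n<\ell\Delta/\varepsilon+1$. The quantity $\Omega_n:=(x+y)T_n+ya_n$ satisfies $\Omega_{n+3}-\Omega_n=(1+x+y)k_{n+3}+\varphi_n$. This is nonnegative if $k_{n+3}\ge0$ and negative if $k_{n+3}\le-2$. So $\nabla\Omega_n\ge0$.

If $\Delta\le0$, the two inequalities force $\Delta=\nabla T_n=0$, and the loss is $0$. If $\Delta\ge1$, they give $|\nabla T_n|\le(\ell/\varepsilon+1)\Delta$. Then (3.1) and the hypothesis yield first $|\nabla k_{n+1}|\le\Delta$ and then $|\nabla k_{n+2}|\le\Delta$. So the loss is nonnegative.

*Runs of level $0$ have positive loss.* Note that $\rho_n\ge0$ if $k_n\ge0$, and $\rho_n<\varepsilon$ if $k_n<0$. Also $(a_n,T_n)\ne(0,0)$. We claim that
$$k_n\ge0,\ b_n\le0\ \Rightarrow\ k_{n+3}\ge0,\qquad\quad k_n<0,\ b_n\ge0\ \Rightarrow\ k_{n+3}<0 .$$

Let $\sigma=1$. In the first case $T_n\le0$ and $k_{n+1}\ge0\ge k_{n+2}$, so $z_{n+3}\ge0$. In the second case $T_n\ge0$ and $k_{n+1}\le0\le k_{n+2}$. Moreover $k_{n+1}<0$ unless $\lambda=a_n=0$, so $z_{n+3}<0$.

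Let $\sigma=-1$ and $e:=a_n+k_{n+1}$.

- In the first case $T_n\le-a_n$, $\ T_n\le k_{n+1}\le0$ and $z_{n+2}\ge\varepsilon e$. If $k_{n+2}\ge0$ then $z_{n+3}\ge\rho_n\ge0$. Otherwise $k_{n+2}\ge e$, and $z_{n+3}\ge\varepsilon(k_{n+1}-T_n)\ge0$.
- In the second case $T_n\ge|a_n|$, $\ 0\le k_{n+1}<T_n$ and $z_{n+2}<\varepsilon e$. If $e\le0$ then $z_{n+3}<\varepsilon-\ell<0$. Otherwise $k_{n+2}\le e$, and $z_{n+3}\le\varepsilon(k_{n+1}-T_n)<0$.

This proves the claim. So a run of level 0 has $b_j\le-1$ and $b_i\ge1$. From $T_i\le\ell b_i/\varepsilon$ and $T_j>\ell b_j/\varepsilon-1$ we obtain $\sigma z_{i+1}>-b_i$ and $\sigma z_{j+1}<|b_j|$. Hence $\sigma\nabla k_{n+1}\ge1-\Delta$, and the loss is positive.

*There is a run of level $0$.* The sum of the $k_n$ is the same on all three residue classes. So if there is no such run, all $k_n$ are nonnegative or all are negative.

In the first case (3.2) gives $z\equiv0$, and thus $a\equiv0$. In the second case it gives $k\equiv-1$, so that $a_{n-1}+a_n+a_{n+1}=1$ and $\lambda a_n<\varepsilon a_{n-1}$ for all $n$. For $\sigma=1$, a positive entry has a positive predecessor. For $\sigma=-1$, $a_n\le0$ would imply $a_n+a_{n-1}\ge1$, then $a_{n+1}\le0$, and then $a_n>0$. Either way all entries are positive, which is impossible.

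Thus the total work is positive, a contradiction.

(iii) Write $y=2-\varepsilon-\eta$ with $0<\eta\le\varepsilon\le\frac12$. Put $b_n:=(-1)^na_n$, $\ v_n:=b_n-b_{n-1}$ and $z_n:=\eta b_n+\varepsilon v_n$. Then $F_n:=v_n-v_{n+1}$ is the ceiling of $z_n$ for even $n$ and its floor for odd $n$. With $g_n:=F_n-(-1)^n/2$, the work of $(b,g)$ is $0$.

For a run of positive level let $\Delta:=b_i-b_j$, $\ S:=v_j-v_i\ge F_j$, $\ D:=F_i-F_j\ge0$ and $\zeta:=z_i-z_j\ge0$. The loss is $\Delta-(S+D)/2$, and $\eta\Delta=\varepsilon S+\zeta$. If $S<0$ then $\zeta>-F_j\ge|S|$. So $\Delta\ge\max(S,0)+\zeta$ in every case. If $D\ge1$ then $\zeta>\max(0,D-2)$. Thus $\Delta\ge\max(S,0)+D/2$, and the loss is nonnegative.

Next let $g_n<0$ and $m_n>m_{n-1}$, that is, $v_n>F_n/2$. We claim that $m_n=b_n+(v_n-F_n)/2<0$.

- If $F_n=0$, then $v_n\ge1$ and $b_n\le-v_n$.
- If $F_n<0\le v_n$, then $z_n<F_n+1$ gives $b_n\le F_n-v_n$.
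- If $F_n<0$ and $v_n<0$, then $F_n\le-3$, and the same inequality gives $b_n<F_n$.

The claim follows. The sequence $b$ is not constant, since otherwise $F\equiv0$ and $b\equiv0$. Choose $n$ with $b_n$ minimal and $v_{n+1}\ge1$. Then $z_n<F_n+1$ gives $b_n\le-v_{n+1}$, so $m_n<0$. By symmetry $m$ also takes a positive value. Hence $m_{n-1}<0\le m_n$ for some $n$, where $g_n>0$ by the claim. Lemma 2.2 now shows that the work is positive, a contradiction. □

**Corollary 3.2.** *The three regions belong to the largest component of $\mathcal D_2^{(0)}$, whose closure therefore contains $(1,0)$, $(1,1)$ and $(1,2)$. The quadrangle left open in [8] is contained in $\mathcal D_2^{(0)}$, so the set is now known for all $x\le511/512$.*

**Proof.** Each region is connected. Region (i) meets the triangle $x,y\ge0$, $x+y<1$, which has the finiteness property [2, Section 3]. The other two regions meet or touch the triangle $0\le x\le y<1$. Both triangles are connected to $(\frac12,\frac12)$. The vertices of the open quadrangle lie in the closure of region (iii). □

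**Remark 3.3.** The parabolas are asymptotically optimal. By [8, Proposition 5.3], $P(C_5(n))$ and $P(C_6(n))$ have vertices with $\varepsilon/y^2\to1$. Likewise $P(C_1(n))$ and $P(C_3(n))$ have vertices with $\varepsilon/(y-1)^2\to1$.

## 4. Characterization near $(1,0)$

From now on let
$$\lambda=|y|,\qquad N:=1/\lambda,\qquad c:=\varepsilon N^2,\qquad \mu:=\varepsilon/\lambda=c/N .$$
By [8, Proposition 5.3], for $n\ge5$ and $x<1$ the polygons $P(C_5(n))$ and $P(C_6(n))$ are given by
$$y>0,\qquad n\lambda+3\varepsilon<1\le(n+1)\lambda-\varepsilon,\qquad (n+1)\varepsilon\le\lambda,\tag{4.1}$$
$$y<0,\qquad n\lambda+2\varepsilon\le1<(n+1)\lambda+\varepsilon,\qquad n\varepsilon<\lambda.\tag{4.2}$$
The two new families are the orbits of $(1,-4m-2)$ and of $(1,4m+1)$. Their first members occur as single cycles in [8, Appendix A]. They will be shown to cut out the sets
$$|3m\lambda-1|\le3\varepsilon,\qquad\begin{cases}(4m+2)\varepsilon\le\lambda&\text{if }y>0,\\ 4m\varepsilon<\lambda&\text{if }y<0.\end{cases}\tag{4.3}$$

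Let $\Phi(u):=\lfloor u\rfloor^2+(2\lfloor u\rfloor+1)(u-\lfloor u\rfloor)$ and $E:=\Phi(X/N)+\Phi(Y/N)$, as in [6].

**Lemma 4.1.** *Let $c$ and $E$ lie in fixed compact subsets of $(0,\infty)$, and let $N\to\infty$. Then $(X,Y)$ turns once around the origin in $O(N)$ steps, and $E$ changes by $O(1/N)$ meanwhile.*

**Proof.** Unless a coordinate is within $O(1)$ of $N\mathbb Z$, the indices are $k=\lfloor Y/N\rfloor$ and $l=\lfloor X/N\rfloor$. Four steps then add $(-(2k+1),2l+1)$, which preserves $E$. Each coordinate has mean speed at least $\frac12$ and reverses its direction twice per turn. So there are only $O(1)$ exceptional steps. □

**Theorem 4.2.** *For every $\delta>0$ there is $y_0>0$ with the following property. If $0<|y|<y_0$ and $\frac12\le x\le1-(\frac12+\delta)y^2$, then $(x,y)\notin\mathcal D_2^{(0)}$ iff (4.1) or (4.2) holds for some $n$, or (4.3) holds for some $m$.*

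**Proof.** Assume (4.3). Let $A:=4m+2$ if $y>0$ and $A:=4m+1$ if $y<0$, and start with the step $Y_c$ at $(X,Y)=(A,-1)$. Then $Y$ runs through $1,2,4,5,\dots,3m-1,3m+1$, while $X$ drops to $A-m$. Afterwards $X$ runs through $3m+1,3m-1,3m-2,\dots,2,1,-1$, while $Y$ rises to $A$. The only rounding which is not clear for large $m$ is the one at $X=1$, and it is guaranteed by the second condition in (4.3). The last step is the first one turned by a right angle, so the orbit is a cycle.

Conversely, suppose that none of (4.1)–(4.3) holds and that there is a nonzero cycle. Fix $\delta<\frac12$, then a sufficiently small $\eta>0$, and let $N\to\infty$. Constants in $O(\eta)$ do not depend on $\eta$.

By Theorem 3.1(i) we have $c\le1+o(1)$, and the hypothesis gives $\gamma\le2-\delta$. Since (4.1) and (4.2) fail, one of the following holds:

- (A) $c\ge0.9$, so that $\gamma\le1.2$;
- (B) $|N-n|\le3\mu$ for an integer $n$.

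Summing the impulse response of the linear recurrence shows that the height is at most $3/\varepsilon$. In particular $z_{j+1}-z_j=O(1)$.

*Step 1. Runs of level $1\le k\le\eta N$ have nonnegative loss.* By Lemma 2.3 every run of positive level has loss greater than $\delta\Delta/2-1$. So assume $\Delta<2/\delta$, and put $s:=\lambda X_j$, $s':=-\lambda X_i$. By (2.3) and the proof of Lemma 2.3, $\zeta=O(1/N)$ and $\Delta\ge c(s+s')$. Further,
$$w\le\lceil s+O(\eta)\rceil,\qquad w'\le\lceil s'+O(\eta)\rceil .$$

During the run, $\omega_l:=\lambda X_{l+1}-\varepsilon Y_l$ stays negative once it is nonpositive. So $Y$ first rises and then falls. If $\omega_i>0$ it never falls, and the loss is positive. Otherwise $s,s'\ge-O(\eta)$, and both are bounded. We claim that in this case
$$\min(s,s')\le\tfrac14\ \Rightarrow\ \max(s,s')<0.9.\tag{4.4}$$
Indeed, on the side belonging to the minimum, $Y$ moves with mean speed $\frac12$ for at most $(\frac14+O(\eta))N/k+1$ steps. Hence $z<k+1$ and $F\le2k$ throughout the run. If the maximum were at least $0.9$, then $Y$ would move on the other side with mean speed at least $\frac12$ for at least $(0.9-O(\eta))N/(2k)-1$ steps. This would give $|\Delta|\ge N/(20k)-O(1)>2/\delta$.

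If $w,w'\le1$, the loss is at least $\Delta-1\ge0$. Otherwise $\max(s,s')\ge1-O(\eta)$, and so $s,s'>\frac14$ by (4.4).

- In case (A) this gives $\Delta\ge2$, and $w+w'<2+1.2\Delta$ implies $w+w'\le2\Delta$.
- In case (B) let $d:=kn-Y_j$ and $d':=Y_i-kn$. Then $d\ge cs-O(\eta)>0$. If $w\ge3$, then $s\ge w-1-O(\eta)$, so $d>(w-1)/2$. Thus $2d\ge w$, and likewise $2d'\ge w'$. Since $\Delta=d+d'$, the loss is nonnegative.

Moreover, a run of loss $0$ with $w,w'\le2$ is of one of two types:

- Type 1: $\Delta=w=w'=1$, and $s,s'<0.9$.
- Type 2: $\Delta=w=w'=2$, and $d=d'=1$ in case (B).

*Step 2. All losses vanish.* Let $L$ be the number of $j$ with $\alpha_j>\eta N$, and suppose $L>0$. There are $O(L)$ runs of level greater than $\eta N$, each of loss greater than $-1$.

For fixed $k$, consider a run of level $k$ which contains $L'\ge1$ of these $j$. As $z$ changes by $O(1)$ per step, the run contains $\gg N$ steps with $F\ge\eta N/2$. So $\Delta\ge\mu S\to\infty$ and $\Delta\ge c\eta(L'-1)$. Its loss is therefore at least $\delta\eta L'/20$. Summing over a sufficiently large fixed number of levels $k$ shows that $\sum_{k\ge1}\Lambda_k>0$.

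By (2.2), Step 1 and Lemma 2.4 it follows that $L=0$, that all runs of positive level have loss $0$, and that $\Lambda_0=0$. The same holds for $-Y$ and $\pm X$. We may assume that $Y$ has a reflection from $-d$ to $d$. Here $2d<1+\gamma d$, so $d$ is bounded.

*Step 3. $d=1$.* In case (A) this is immediate. In case (B) suppose $d\ge2$. At the reflection we have $\lambda X\ge2d-1-o(1)$ and $\mu X\le d+o(1)$. Hence $(2d-1)^2-o(1)\le E<(2d)^2$.

Fix a small $\eta'>0$, and let $k$ be the least positive integer with $k^2\ge E-(2d-1)^2+\eta'$. Then $k\le2d-1$, and so
$$(2d-2)^2-\eta'\le E-k^2\le(2d-1)^2-\eta'.$$
By Lemma 4.1, $Y$ starts a run of level $k$ with $\Phi(s)=E-k^2+o(1)$. This run has $w\le2d-1$ and $kn-Y_j\ge cs-o(1)>d-1$. By Step 1 its loss is positive, a contradiction.

*Step 4. The remaining cycles.* Let $X=A$ at the reflection. Since $\mu(A-1)\le1$, we have $\lambda A<2-\delta$. So the reflection is a step $Y_c$ inside a run of level 1 of $X$. The index of $Y$ was negative at the preceding $X$-step, which means that
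$$\varepsilon A\le\lambda\quad(y>0),\qquad\qquad\varepsilon(A-1)<\lambda\quad(y<0).\tag{4.5}$$

Suppose that the run is of type 1. It begins with $X$ passing from some $\nu$ to $\nu+1\le A$, and ends with the reverse step. The two $Y$-steps before the run have $X=\nu$. Both have index $0$, since otherwise a run with $w'=0$ would end between them.

- If $y>0$, the first of these two steps is $Y_f$ at some $Y\le-3$. The last $Y$-step of the run is $Y_f$ at some $Y\ge1$. Hence $\nu\lambda+3\varepsilon<1\le(\nu+1)\lambda-\varepsilon$.
- If $y<0$, these steps are $Y_c$ at some $Y\le-2$ and $Y_c$ at some $Y\ge-1$. Hence $\nu\lambda+2\varepsilon\le1<(\nu+1)\lambda+\varepsilon$.

Together with (4.5) this gives (4.1) or (4.2).

Suppose that the run is of type 2. Then $Y$ is above level 1 before the run ends. So $E\ge2-o(1)$, $\lambda A\ge\frac43-o(1)$ and $c\le\frac34+o(1)$, and we are in case (B). The run of $Y$ starts with $s\ge1-o(1)$, so it is of type 2 as well. It starts with a step $Y_c$ from $n-1$ to $n+1$.

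Up to then the steps $Y_c$ lead to $1,4,7,\dots$. Thus $n=3m$, and $X=A-m$ at that moment. The run of $X$ ends with a step $X_c$ from $n+1$ to $n-1$. By the order of the steps, $A-m\ge n+2$ if $y>0$ and $A-m\ge n+1$ if $y<0$. Now (4.5) gives (4.3).

Both types contradict the assumption. □

## 5. Infinitely Many Families are Needed

The four families of Theorem 4.2 have height $O(1/|y|)$. The next theorem shows that families with this property, in finite number, cannot describe $\mathcal D_2^{(0)}$ near $(1,0)$ once the constant $\frac12$ is lowered.

**Theorem 5.1.** *For every $T>0$ and every sufficiently small $\delta>0$ there are parameters $(x,y)\notin\mathcal D_2^{(0)}$, arbitrarily close to $(1,0)$ and with $1-x=(\frac12-\delta)y^2$, all of whose nonzero cycles have height greater than $T/|y|$.*

Let $M$ be the square of the product of the odd numbers up to $2T+5$, and let $N_0:=(M-1)/4$. For large $n\equiv N_0\pmod M$ define the parameter by
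$$y<0,\qquad c=\tfrac12-\delta,\qquad n\lambda+\tfrac74\varepsilon=1.\tag{5.1}$$
Then $3\nmid n$, and none of (4.1)–(4.3) holds. The theorem follows from Propositions 5.2 and 5.3 below.

To each step we assign a point $(u,v)$, where a prime marks the new value:
$$\begin{aligned}Y_c&:(4X-1,\,2Y+2Y'),&\qquad X_c&:(2X+2X',\,4Y-1),\\ Y_f&:(4X+1,\,2Y+2Y'),&\qquad X_f&:(2X+2X',\,4Y+1).\end{aligned}$$
Consecutive points differ by $(-(2k+1),2l+1)$, where $k$ and $l$ are the current indices of $Y$ and $X$. Let
$$H:=(2l+1)u+(2k+1)v-4n\big(k(k+1)+l(l+1)\big).$$
Inspection of the four cases shows that, for given $k$ and $l$, the integer points which arise are exactly those with $H\equiv1\pmod4$.

A step after which an index changes is a *crossing*. If $Y$ crosses level $k$ upwards, define $\xi$ by $v=4kn+2\xi$. For a downward crossing put $v=4kn-2\xi$, and proceed likewise for $X$.

Then $H$ changes only at crossings, and there by $4\xi$. The two values of $\xi$ belonging to a run add up to $-2$ times its loss. For bounded $E$ we have $H=4nE+O(1)$. At a crossing, $s$ denotes $\lambda$ times the absolute value of the other coordinate.

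**Proposition 5.2.** *If $\delta$ is small in terms of $T$, and $n$ is large, then (5.1) has no nonzero cycle of height at most $TN$.*

**Proof.** Consider a crossing with $s\ge\frac1{20}$ by a step of length $w$, starting at distance $d$ from the multiple of $n$. Then $\xi=w-2d$, $\ d\ge cs-o(1)>0$ and $w<s+1+o(1)$. This has two consequences.

- (a) We have $\xi\le1$, and $\xi=1$ only if $s$ is within $O(\delta T)$ of a positive even integer.
- (b) We have $\xi\le-1$ if $\lfloor s\rfloor$ is even and $s$ is bounded away from $\mathbb Z$.

If two consecutive levels are crossed while $X$ keeps its index $l$, then $4n+2(\xi'-\xi)$ is a multiple of $2l+1$. Since $4n\equiv-1\pmod M$, we get

- (c) $2(\xi'-\xi)\equiv1\pmod{2l+1}$, and in particular $|\xi'-\xi|\ge l$.

By (a), $H$ cannot increase while $E>2$ has distance at least $0.1$ from $\mathbb Z$. So along a cycle one of the following holds: $E\le2.2$ throughout; or $H$ is constant and $E>2$ has distance at least $0.1$ from $\mathbb Z$; or $E$ stays within $0.2$ of an integer $E_0\ge3$.

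In the first case all steps have length at most $2$. Then Lemma 2.4 and Steps 1 and 4 of the proof of Theorem 4.2 apply, and they yield one of (4.1)–(4.3), which is false.

In the second case let $l:=\lfloor\sqrt E\rfloor$. If $E>l^2+1$, then (c) applies to the levels $0$ and $1$. Otherwise (b) applies to level $l$. Either way some $\xi$ is nonzero, a contradiction.

In the third case we show that $\sum\xi<0$, which is impossible. Let $l:=\lfloor\sqrt{E_0}\rfloor$. If $E_0=l^2$, the runs of level $l$ have $w,w'\le1$ and hence nonnegative loss. In one sweep of a coordinate from its minimum to its maximum, every level $k$ with $k^2<E_0$ is crossed once, with $\Phi(s)=E-k^2+o(1)$. By (a), $\xi=1$ is possible only if $E_0-k^2$ is an even square. This happens for at most $l$ values of $k$.

- If $E_0\ge l^2+2$, then by (c) the levels $-1,0,1$ contribute at most $-l-1$.
- If $E_0=l^2$ with $l\ge3$, then by (c) the levels $\pm1,\pm2$ contribute at most $-2(l-1)$.
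- If $E_0=l^2+1$ with $l\ge5$, the same holds for the levels $\pm2,\pm3$.
- If $E_0=10$, no $\xi$ is positive, and (b) applies to $k=\pm2$.
- If $E_0=17$, only $k=\pm1$ can give $\xi=1$, and (b) applies to $k=0,\pm3$.

So every sweep has a negative sum, unless $E_0\in\{4,5\}$. For these two values we group the upward crossings $\xi_{-1},\xi_0,\xi_1$ of the levels $-1,0,1$ by $Y$ with the neighboring crossings of level 2 by $X$. Up to symmetry these groups exhaust all crossings.

Let $E_0=5$. Then $\xi_0\le-1$, and the two crossings of $X$ have $\xi\le0$. Consider one side of the axis. If $Y$ crosses level $\pm1$ while $X$ has index 1, then $\xi_{\pm1}\le0$, and the crossing of $X$ on that side has $w\le1$. The side then contributes at most $-1$. Otherwise $\xi_{\pm1}\le1$ and $\xi_{\pm1}\equiv\xi_0\pm3\pmod5$.

If $\xi_1=1$, then $\xi_0\le-2$ and the other side contributes at most $0$. If $\xi_{-1}=1$, the other side contributes at most $-1$. So the sum is always negative.

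Let $E_0=4$. Then $\xi_{\pm1}\le0$ and $\xi_0\le1$. If $X$ never has index 2, then also $\xi_0\le0$, and the sum is negative by (c).

Otherwise note that, by (5.1), $X=2n$ has index 2 iff $Y\le-4$. So $X$ reaches $2n$ just before a step $Y_c$ at some $Y=y_*\le-4$. Following the next few steps gives these contributions:

| $y_*$ | $-4$ | $-5$ | $-6$ | $\le-7$ |
|---|---|---|---|---|
| crossings of $X$ | $-1$ | $-1$ | $-1$ | $-2$ |
| $\xi_0$ | $-1$ | $1$ | $-1$ | $\le1$ |

For $y_*=-5$ exactly two $Y$-steps have index 2. Hence $8n+2(\xi_1-\xi_{-1})\equiv8\pmod3$, which gives $\xi_1\ne\xi_{-1}$. So the sum is negative in this case too. □

**Proposition 5.3.** *For every $\delta\in(0,\frac14)$ there are infinitely many $n\equiv N_0\pmod M$ for which (5.1) has a nonzero cycle.*

**Proof.** *The polygon.* Let $p_0=2K+1$ be a large prime. Choose a non-integral $E$ with
$$K^2+(K+1)^2<E<2(K+1)^2,\qquad E-\lfloor t\rfloor^2\ge t/2,\qquad\text{where }t:=\sqrt E .$$
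Follow the curve $\Phi(X/N)+\Phi(Y/N)=E$ from the positive $X$-axis to the diagonal. It passes through a sequence of boxes with indices $(k,l)$. Its last crossing leads from $(K,K+1)$ to $(K,K)$, and this is the only crossing by $X$ with $k=K$. Every crossing has $s\ge\sqrt{t/2}-1$.

Prescribe an integer $\xi$ at each crossing, with $\xi=0$ on the axis. Together with $n$ and the value of $H$ in the first box, this determines a polygonal line in the $(u,v)$-plane. Its edges are multiples of the vectors $(-(2k+1),2l+1)$, and the factors shall be called *times*. The edge in the last box is continued to the mirror image of its initial point under $(u,v)\mapsto(v,u)$. Then the line is completed by this reflection, which replaces $\xi$ by $-\xi$.

Suppose that

1. $|\xi|\le\delta s$ at all crossings;
2. all vertices and times are integral, and $H\equiv1\pmod4$;
3. $n$ is large and $H/(4n)$ is close to $E$.

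Then the times are positive, and the line consists of steps with the prescribed indices. At a crossing we have $w\ge s-1$. For $t$ large we get $d=(w-\xi)/2>cs+\frac14$ and $w-d>0$. So the prescribed indices are the true ones. The last step is the first one turned by a right angle, and we obtain a cycle.

*Choice of the $\xi$.* Fix a small $h>0$ such that $\tan ih$ is irrational for all $i\ge1$, and let $t\to\infty$. For each $i\ge1$ with $ih<\pi/4$, the prime number theorem provides a prime $p_i=2l_i+1=(2+o(1))\,t\cos ih$.

The curve crosses some number $L_i$ of levels of $Y$ inside the strip $l=l_i$, where $1\le L_i=O(1)$. Let $b_i$ be the value of $2k+1$ on leaving this strip, so that $b_i/p_i\to\tan ih$.

For any fixed $\kappa>0$, Dirichlet's theorem gives integers $r$ and $1\le q\le\kappa t$ with $b_iq-p_ir=O(1)$. Here $q\to\infty$, because the limit $\tan ih$ is irrational. For small $\kappa$ we can therefore choose an integer multiple $(A_i,B_i)$ of $4L_i(-r,q)$ whose length is within $h^2t$ of $4N_0ht$. It has direction $(-\sin ih,\cos ih)+o(1)$, and $p_iA_i+b_iB_i=o(t)$. Put
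$$(U_0,V_0):=(4N_0\lfloor t\rfloor,0),\qquad (U_i,V_i):=(U_{i-1}+A_i,\ V_{i-1}+B_i),$$
$$V_i^*:=V_{i-1}+\frac{p_iA_i+b_iB_i}{2L_i}.$$
All these numbers are even. After the strip $l_i$ (after the start, for $i=0$) and before the strip $l_{i+1}$, prescribe
$$2\xi=V_i-4kN_0\ \ \text{when $Y$ crosses level }k,\qquad 2\xi=4lN_0-U_i\ \ \text{when $X$ crosses level }l .$$
For the crossings by $Y$ inside the strip $l_i$ use $V_i^*$ in place of $V_i$.

The points $(U_i,V_i)$ form an Euler polygon of step $h$ for the circle of radius $4N_0t$. At polar angle $\theta\ge h/2$ they differ from $4N_0t(\cos\theta,\sin\theta)$ by $O(N_0h\theta t)$ in the first coordinate and by $O(N_0ht)$ in the second, with absolute constants. For smaller $\theta$ use $k\le ht$ and $\lfloor t\rfloor-l\le(E-l^2)/t$. Hence $|\xi|=O(N_0hs)$ at every crossing, and condition 1 holds for small $h$.

*Integrality.* The vertices and times are affine functions of $(n,H)$ with rational coefficients. Their denominators are products of the numbers $2k+1$ and $2l+1$. Let $Q$ be an odd common denominator divisible by $M$. We show that for each prime $p\mid Q$ there is an integer $H_p$ such that all these functions are $p$-integral at $(N_0,H_p)$.

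Let $p\notin\{p_0,p_1,\dots\}$. Take the line, with $n=N_0$, which starts at $(U_0,V_0)$ and rests at $(U_i,V_i)$ between the special strips. In the strip $l_i$ it moves from $(U_{i-1},V_{i-1})$ to the height $V_i^*$, makes its $L_i$ crossings there, and moves on. By the definition of $V_i^*$ it arrives at $(U_i,V_i)$. This line has the prescribed $\xi$, and only the primes $p_0,p_1,\dots$ occur in its denominators.

Let $p=p_i$ with $i\ge1$. This prime divides no $2k+1$, and no $2l+1$ except in the strip $l_i$. Choose $H_p$ so that the line enters this strip at the height $V_i^*$. Then all times in the strip vanish except the last one, whose denominator divides $b_i$.

Let $p=p_0$. Choose $H_p$ so that $u=v$ at the last crossing. Then the time in the last box vanishes. The time in the preceding box is a $p$-integral difference of heights divided by $p_0+2$, and $p_0$ occurs nowhere else.

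By the Chinese remainder theorem, condition 2 holds for all $n\equiv N_0\pmod Q$ and all $H$ in one residue class modulo $4Q$. For every large such $n$ this class contains an $H$ satisfying condition 3. □

## 6. Further Remarks and Conjectures

By Corollary 3.2, components other than the largest one, and holes, can approach a critical point only through the cusps between the line $x=1$ and the parabolas of Theorem 3.1. Near $(1,0)$, and for $\varepsilon\ge(\frac12+\delta)y^2$, Theorem 4.2 describes what is left of these cusps. Apart from a thin layer along the parabola, only narrow channels around the values $|y|=1/n$ remain. The channel is blocked for $\varepsilon/y^2<\frac34-o(1)$ if $3\mid n$, and it is free otherwise.

Theorem 5.1 shows that below $\varepsilon=y^2/2$ the structure depends on the residues of $n$ modulo arbitrarily large primes. The theorem does not exclude a description by finitely many families whose height grows faster than $1/|y|$.

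The question of [8] whether $\mathcal D_2^{(0)}$ has infinitely many components and holes remains open. A positive answer along the present lines would need points with finiteness property which lie between the line $x=1$ and an essential cutout polygon. This requires control of cycles in which losses of both signs occur at arbitrarily many levels.
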